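\documentclass[leqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{introthm}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\nil}{\operatorname{nil}}

\begin{document}

\title{Coordinates on deformation cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Chatzistamatiou's criterion for
deformation cohomology to be a formal Lie group, over a base that is flat over
the integers. The substitution $t\mapsto 2t$ shows that every tangent vector
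extends to a curve, and the curves extending a basis form a system of
coordinates. No logarithm, Cartier theory or representability criterion is used.
The argument also yields a necessary and sufficient condition which involves
only one cohomological degree.
\end{abstract}

\maketitle

\section*{Introduction}

Let $f:X\to S$ be a flat morphism, and let $E$ be a commutative formal Lie group
over $X$ with tangent space $TE$. Artin and Mazur \cite{AM} attach to these data
the deformation cohomology sheaves $\Phi^q(X/S,E)$ (see \ref{ss-phi}). For
$E=\hat{\mathbb{G}}_m$ they include the formal Picard group and the formal Brauer
group. Over a field of positive characteristic they need not be formal Lie
groups, as non-reduced Picard schemes show.

Our aim is a simpler proof of the following theorem of Chatzistamatiou
\cite[Theorem~3.1.1]{C}.

\begin{introthm}[Theorem \ref{thm-main}]\label{intro-main}
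Let $S$ be a noetherian scheme which is flat over $\Z$, let $f:X\to S$ be flat
with $X$ noetherian, and let $E$ be a commutative formal Lie group over $X$.
If the sheaves $R^qf_*TE$, $q\geq q_0$, are locally free of finite rank, then for
each $q\geq q_0$ the functor $\Phi^q(X/S,E)$ on noetherian $S$-schemes is
pro-represented by a commutative formal Lie group with tangent space $R^qf_*TE$.
\end{introthm}

According to \cite{C}, the first proof went through Cartier theory. It was
replaced there by a quicker one, due to a referee, which shows that a certain
functor on nilpotent algebras is exact. Right exactness is obtained by descending
induction on $q$, and exactness on $\Q$-algebras from the logarithm of $E$.
A lemma in three steps \cite[Lemma~3.2.1]{C} then passes from $\Q$-algebras to
torsion-free algebras, and from these to all algebras. Finally, a representability
criterion for exact functors \cite[2.32]{Zink} produces the formal group.

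We use none of these steps, and write down coordinates instead. Let $S$ be
affine. The obstruction to extending a curve from order $n-1$ to order $n$ lies in
$H^{q+1}(X,TE)\cdot t^n$. The substitution $t\mapsto 2t$ has eigenvalues
$2,\dots,2^{n-1}$ on curves of order $n-1$, and eigenvalue $2^n$ on obstructions.
So the obstruction is torsion, and therefore zero (Lemma \ref{lemma-curves}).
If the curves $\gamma_1,\dots,\gamma_d$ extend a basis of $H^q(X,TE)$, then
$$
(a_1,\dots,a_d)\mapsto \gamma_1(a_1)+\dots+\gamma_d(a_d)
$$
is bijective, by induction on the order of nilpotence
(Lemma \ref{lemma-coordinates}). The only results we quote are the textbook facts
on quasi-coherent cohomology listed in \ref{ss-facts}.

The same two lemmas give a sharper statement.

\begin{introthm}[Theorem \ref{thm-one-degree}]
Let $S$, $f$ and $E$ be as in the first sentence of Theorem \ref{intro-main}, and
fix $q$. Then $\Phi^q(X/S,E)$ is pro-represented on noetherian $S$-schemes by a
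commutative formal Lie group if and only if $R^qf_*TE$ is locally free of finite
rank and commutes with base change.
\end{introthm}

\subsubsection*{Acknowledgment of sources}
The setting and the passage to nilpotent algebras are those of
\cite[Sections 1 and 2]{C}; we reprove what we need. Using sums of curves as
coordinates goes back to Cartier and Lazard (see \cite{Lazard}), and induction
over small extensions is the usual method of deformation theory
\cite{Schlessinger}, \cite{Zink}. For $E=\hat{\mathbb{G}}_m$, extending tangent
vectors to curves amounts to lifting classes in $H^q(X,\OO_X)$ to Witt vector
cohomology. Stienstra obtained such liftings for smooth projective families with
free cohomology \cite{St1}, \cite{St2}; this is the closest precedent for
Lemma \ref{lemma-curves} known to us. Over a field, the relation between these
liftings and smoothness is due to Mumford for $q=1$ \cite[Lecture~27]{Mumford};
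see \cite{Grammatica} for higher degrees and further references. That smoothness
in degree $q-1$ governs representability in degree $q$ goes back to \cite{AM};
see also \cite[Proposition~10.11]{BO}. Our comparison of eigenvalues is modelled
on Lieberman's trick for the cohomology of abelian schemes.

\section{Deformation cohomology}

\subsection{}\label{ss-facts}
All rings and algebras are commutative, and cohomology in negative degrees is
zero. We use the following facts.
\begin{enumerate}
\item[(a)] The higher direct images of a quasi-coherent module under an affine
morphism vanish \cite[Tag 01XC]{Stacks}.
\item[(b)] On a noetherian scheme, cohomology commutes with filtered direct
limits, hence with direct sums \cite[III.2.9]{Hartshorne}.
\item[(c)] For $f:X\to \Spec(R)$ with $X$ noetherian and $\mc{F}$ quasi-coherent,
$R^jf_*\mc{F}$ is the sheaf associated to the module $H^j(X,\mc{F})$. It vanishes
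for $j$ beyond a bound independent of $\mc{F}$ \cite[Tags 01XJ, 01XK]{Stacks}.
\end{enumerate}

\subsection{}\label{ss-E}
A \emph{commutative formal Lie group} $E$ over $X$ is a commutative formal group
which, over the members $\Spec(B)$ of some open covering of $X$, has the form
$\Spf(B[[x_1,\dots,x_m]])$ with zero section $x=0$. In such coordinates, a point
with values in a $B$-algebra is an $m$-tuple of nilpotent elements, and the group
law is $x+y$ plus terms of degree at least two. The linear parts of the coordinate
changes are the transition matrices of a locally free $\OO_X$-module $TE$, the
\emph{tangent space}.

An algebra $N$ without unit is \emph{nilpotent} if $N^k=0$ for some $k$. Let $Y$
be an $X$-scheme and $\mc{N}$ a quasi-coherent nilpotent $\OO_Y$-algebra. Put
$Y[\mc{N}]:=\Spec_Y(\OO_Y\oplus\mc{N})$, and define an abelian sheaf on $Y$ by
$$
E(\mc{N}):\ U\mapsto \ker\bigl(E(U[\mc{N}|_U])\to E(U)\bigr).
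$$
In coordinates, its underlying sheaf of pointed sets is $\mc{N}^{\oplus m}$. Hence
$\mc{N}\mapsto E(\mc{N})$ preserves short exact sequences and finite products.
If $\mc{N}^2=0$ then only the linear terms of the group law and of the coordinate
changes survive, so $E(\mc{N})=TE\otimes_{\OO_X}\mc{N}$. In general, the subsheaves
$E(\mc{N}^k)$ therefore form a finite filtration of $E(\mc{N})$ with
\begin{equation}\label{eq-graded}
E(\mc{N}^k)/E(\mc{N}^{k+1})=TE\otimes_{\OO_X}\mc{N}^k/\mc{N}^{k+1},
\end{equation}
functorially in $\mc{N}$.

\subsection{}\label{ss-phi}
From now on $f:X\to S$ is a flat morphism of noetherian schemes. For an
$S$-scheme $T$, write $f_T:X_T\to T$ for the base change, and $\tilde{E}_T$ for the
Zariski sheaf $U\mapsto\ker(E(U)\to E(U\times_TT_{\rm red}))$ on $X_T$. The
\emph{deformation cohomology} $\Phi^q=\Phi^q(X/S,E)$ is the functor
$$
\Phi^q(T):=\Gamma(T,R^qf_{T*}\tilde{E}_T).
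$$

A coherent $\OO_S$-module $\mc{M}$, regarded as an algebra of square zero, gives a
split exact sequence
$0\to TE\otimes f^*\mc{M}\to\tilde{E}_{S[\mc{M}]}\to\tilde{E}_S\to 0$. Thus
\begin{equation}\label{eq-tangent}
\ker\bigl(\Phi^q(S[\mc{M}])\to\Phi^q(S)\bigr)
=\Gamma\bigl(S,R^qf_*(TE\otimes f^*\mc{M})\bigr).
\end{equation}
Taking $\mc{M}=\OO_S$, and replacing $S$ by its open subsets, we see that a formal
Lie group which pro-represents $\Phi^q$ has tangent space $R^qf_*TE$.

\section{Reduction to nilpotent algebras}

\subsection{}\label{ss-local}
A formal Lie group over $S$ is the union of the infinitesimal neighborhoods of its
zero section, and these are noetherian. By Yoneda's lemma, a group pro-representing
$\Phi^q$ on noetherian $S$-schemes is unique up to unique isomorphism. Such groups
over an open covering of $S$ therefore glue, and we may work locally on $S$.

\subsection{}\label{ss-psi}
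Let $S=\Spec(R)$. For a nilpotent $R$-algebra $N$ we put
$$
E_N:=E(\OO_X\otimes_RN),\qquad \Psi^j(N):=H^j(X,E_N).
$$
By \ref{ss-E}, the functors $\Psi^j$ preserve finite products, and
$\Psi^j(N)=H^j(X,TE\otimes_RN)$ if $N^2=0$. As $f$ is flat, an ideal $I\subset N$
gives an exact sequence $0\to E_I\to E_N\to E_{N/I}\to 0$, and so a long exact
sequence
\begin{equation}\label{eq-les}
\dots\to\Psi^j(I)\xrightarrow{\iota}\Psi^j(N)\to\Psi^j(N/I)
\xrightarrow{\delta}\Psi^{j+1}(I)\to\cdots.
\end{equation}

\begin{proposition}\label{prop-reduction}
Suppose that there are bijections of sets $N^{\oplus d}\to\Psi^q(N)$, functorial
in the nilpotent $R$-algebra $N$. Then $\Phi^q$ is pro-represented on noetherian
$S$-schemes by a commutative formal Lie group.
\end{proposition}

\begin{proof}
Let $A$ be a noetherian $R$-algebra, $N=\nil(A)$ its nilradical, and $p:X_A\to X$
the projection. Put $\mc{N}=N\cdot\OO_{X_A}$; by flatness,
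$p_*\mc{N}=\OO_X\otimes_RN$. In coordinates, $\tilde{E}_{\Spec(A)}$ consists of the
$m$-tuples of sections of $\mc{N}$. Hence $\tilde{E}_{\Spec(A)}=E(\mc{N})$, and its
direct image under $p$ is $E_N$. Its higher direct images vanish, because $p$ is
affine and the quotients \eqref{eq-graded} are quasi-coherent. So pull-back along
$\Spec(A)\to\Spec(R\oplus N)$ is an isomorphism
$$
\Psi^q(\nil(A))\xrightarrow{\ \cong\ }H^q(X_A,\tilde{E}_{\Spec(A)}),
$$
functorial in $A$. The left side is $\nil(A)^{\oplus d}$ by assumption. Sheafifying
over the affine open subsets of a noetherian $S$-scheme $T$, we get
$$
\Phi^q(T)\cong\Gamma(T,\nil(\OO_T))^{\oplus d}=\mathfrak{X}(T),
\qquad \mathfrak{X}:=\Spf(R[[x_1,\dots,x_d]]).
$$
By Yoneda's lemma, as in \ref{ss-local}, the addition of $\Phi^q$ makes
$\mathfrak{X}$ a commutative formal group. Its zero is $x=0$, by functoriality for
the homomorphism $0\to N$.
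\end{proof}

\begin{remark}
The conclusion extends to all $S$-schemes. Any $R$-algebra $A$ is the union of its
finitely generated subalgebras $A_\lambda$, and in coordinates one sees that
$\tilde{E}_{\Spec(A)}$ is the direct limit of the inverse images of the
$\tilde{E}_{\Spec(A_\lambda)}$. Cohomology of quasi-compact and quasi-separated
schemes commutes with such limits \cite[Tag 0A37]{Stacks}, so
$H^q(X_A,\tilde{E}_{\Spec(A)})\cong\nil(A)^{\oplus d}$ for every $A$.
\end{remark}

\section{Representation by formal Lie groups}

\subsection{Statement of the main theorem}
Recall that $f:X\to S$ is a flat morphism of noetherian schemes and that $E$ is a
commutative formal Lie group over $X$.

\begin{thm}\label{thm-main}
Assume that $S$ is flat over $\Z$, and that the sheaves $R^qf_*TE$, $q\geq q_0$,
are locally free of finite rank. For each $q\geq q_0$, the functor $\Phi^q(X/S,E)$
on noetherian $S$-schemes is pro-represented by a commutative formal Lie group with
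tangent space $R^qf_*TE$.
\end{thm}

\subsection{Proof of the main theorem}
Let $S=\Spec(R)$, and write $H^j:=H^j(X,TE)$. We say that $H^j$ \emph{commutes with
base change} if the natural map
$$
\beta^j_M:H^j\otimes_RM\to H^j(X,TE\otimes_RM)
$$
is bijective for every $R$-module $M$. The first lemma is standard.

\begin{lemma}\label{lemma-base-change}
If $H^{j+1}$ is flat over $R$ and commutes with base change, then $H^j$ commutes
with base change.
\end{lemma}

\begin{proof}
The functor $H^{j+1}(X,TE\otimes_R-)$ preserves injections. Since $TE$ is flat over
$R$, the long exact sequence shows that $H^j(X,TE\otimes_R-)$ is right exact. The
map $\beta^j_M$ is bijective for free $M$ by \ref{ss-facts}(b), and a free
presentation gives the general case.
\end{proof}

Put $P_n:=tR[t]/t^{n+1}R[t]$. A \emph{curve} in $\Psi^j$ is an element
$\gamma\in\varprojlim_n\Psi^j(P_n)$, and its \emph{tangent vector} is its component
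in $\Psi^j(P_1)=H^j$. An element $a$ of a nilpotent algebra $N$ defines
homomorphisms $P_n\to N$, $t\mapsto a$, for all large $n$. We write
$\gamma(a)\in\Psi^j(N)$ for the image of $\gamma$. It is functorial in $(N,a)$, and
$\gamma(0)=0$.

\begin{lemma}\label{lemma-curves}
If $H^{j+1}$ has no $\Z$-torsion, then every element of $H^j$ is the tangent vector
of a curve in $\Psi^j$.
\end{lemma}

\begin{proof}
It suffices to show that $\Psi^j(P_n)\to\Psi^j(P_{n-1})$ is surjective for
$n\geq 2$, in other words that the connecting map
$\delta:\Psi^j(P_{n-1})\to H^{j+1}$ of
$$
0\to TE\otimes_RRt^n\to E_{P_n}\to E_{P_{n-1}}\to 0
$$
is zero. The substitution $t\mapsto 2t$ induces an endomorphism $\sigma$ of this
sequence of abelian sheaves. Consider the endomorphism
$$
\pi:=(\sigma-2)(\sigma-2^2)\cdots(\sigma-2^{n-1}).
$$
By \eqref{eq-graded}, $E_{P_{n-1}}$ has a $\sigma$-stable filtration with quotients
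$TE\otimes_RRt^k$, $1\leq k<n$, on which $\sigma$ acts as $2^k$. So $\pi$ kills
$E_{P_{n-1}}$. On $TE\otimes_RRt^n$ it acts as the integer
$c=\prod_{k=1}^{n-1}(2^n-2^k)\neq 0$. Thus $c\delta=\pi\delta=\delta\pi=0$, and
$\delta=0$.
\end{proof}

\begin{lemma}\label{lemma-coordinates}
Suppose that $H^j$ commutes with base change. Let $(\gamma_i)_{i\in J}$ be a
possibly infinite family of curves in $\Psi^j$ whose tangent vectors $e_i$ generate
the $R$-module $H^j$. Consider the functorial maps of sets
$$
\phi_N:N^{\oplus J}\to\Psi^j(N),\qquad (a_i)\mapsto\sum_i\gamma_i(a_i).
$$
\begin{enumerate}
\item Every $\phi_N$ is surjective. In particular, $\Psi^j$ preserves surjections.
\item If the $e_i$ form a basis and $\Psi^{j-1}$ preserves surjections, then every
$\phi_N$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the least $k\geq 0$ with $N^{k+1}=0$, the case $N=0$ being
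trivial. Put $I=N^k$. Then $IN=0$, and the induction hypothesis applies to $N/I$.

Since $I^2=0$, we have $\phi_I(b)=\beta^j_I(\sum_ie_i\otimes b_i)$. So $\phi_I$ is
surjective, and in case (2) it is bijective. Moreover, with $\iota$ as in
\eqref{eq-les},
\begin{equation}\label{eq-add}
\phi_N(a+b)=\phi_N(a)+\iota\phi_I(b)
\qquad\text{for $a\in N^{\oplus J}$, $b\in I^{\oplus J}$.}
\end{equation}
Indeed, $\phi(a,b)=\phi(a,0)+\phi(0,b)$ holds in
$\Psi^j(N\times I)=\Psi^j(N)\times\Psi^j(I)$, as the two projections show. Now apply
the addition map $N\times I\to N$, which is a homomorphism of algebras because
$IN=0$.

(1) Let $y\in\Psi^j(N)$. As $\phi_{N/I}$ is surjective, there is
$a\in N^{\oplus J}$ such that $y-\phi_N(a)$ vanishes in $\Psi^j(N/I)$. By
\eqref{eq-les} this difference is $\iota\phi_I(b)$ for some $b$, and
\eqref{eq-add} gives $y=\phi_N(a+b)$. The second assertion follows because
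$N\mapsto N^{\oplus J}$ preserves surjections.

(2) Let $\phi_N(a)=\phi_N(a')$. As $\phi_{N/I}$ is injective, $b=a'-a$ lies in
$I^{\oplus J}$, and \eqref{eq-add} gives $\iota\phi_I(b)=0$. The map $\iota$ is
injective by \eqref{eq-les}, because $\Psi^{j-1}(N)\to\Psi^{j-1}(N/I)$ is
surjective. Hence $b=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Fix $q\geq q_0$. By \ref{ss-local} we may assume that $S=\Spec(R)$ and that $H^q$
is free of rank $d$. The modules $H^j$ are flat for $j\geq q$, and for large $j$
they commute with base change by the vanishing in \ref{ss-facts}(c). Applying
Lemma \ref{lemma-base-change} repeatedly, we find that $H^q$ and $H^{q-1}$ commute
with base change.

The modules $H^q$ and $H^{q+1}$ are flat over $R$, hence over $\Z$. By
Lemma \ref{lemma-curves}, all elements of $H^{q-1}$ and of $H^q$ are tangent vectors
of curves. Lemma \ref{lemma-coordinates}(1), applied to any generating set of
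$H^{q-1}$, shows that $\Psi^{q-1}$ preserves surjections.
Lemma \ref{lemma-coordinates}(2), applied to a basis of $H^q$, then gives functorial
bijections $N^{\oplus d}\to\Psi^q(N)$. Proposition \ref{prop-reduction} yields the
formal Lie group, and \eqref{eq-tangent} its tangent space.
\end{proof}

\section{A criterion in a single degree}

\subsection{}
We say that $R^qf_*TE$ \emph{commutes with base change} if
$R^qf_*TE\otimes\mc{M}\to R^qf_*(TE\otimes f^*\mc{M})$ is an isomorphism for every
quasi-coherent $\OO_S$-module $\mc{M}$. This is local on $S$, since quasi-coherent
modules extend from open subsets by direct image. For affine $S$ it means that
$H^q$ commutes with base change.

\begin{thm}\label{thm-one-degree}
Assume that $S$ is flat over $\Z$, and fix $q\geq 0$. The following are equivalent.
\begin{enumerate}
\item The sheaf $R^qf_*TE$ is locally free of finite rank and commutes with base
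change.
\item The functor $\Phi^q(X/S,E)$ on noetherian $S$-schemes is pro-represented by a
commutative formal Lie group.
\end{enumerate}
\end{thm}

\begin{proof}
Both conditions are local, so let $S=\Spec(R)$.

Assume (1), with $H^q$ free. By Lemma \ref{lemma-base-change}, $H^{q-1}$ commutes
with base change. For an integer $c\neq 0$, the exact sequence
$0\to R\xrightarrow{c}R\to R/c\to 0$ gives an exact sequence
$$
H^q\to H^q(X,TE\otimes_RR/c)\to H^{q+1}\xrightarrow{\ c\ }H^{q+1}.
$$
The first arrow is surjective by base change, so $H^{q+1}$ is flat over $\Z$, as is
$H^q$. The second paragraph of the proof of Theorem \ref{thm-main} needs nothing
more, and gives (2).

Assume (2), with group $\mathfrak{X}$. By \eqref{eq-tangent}, and \ref{ss-E} applied
to $\mathfrak{X}$, we have
$$
H^q(X,TE\otimes_RM)\cong\Gamma(S,T\mathfrak{X})\otimes_RM,
$$
functorially in the finitely generated $R$-module $M$. So $H^q$ is finitely
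generated and projective, and the left side is right exact in $M$. A finite
presentation shows that $\beta^q_M$ is bijective for these $M$, and
\ref{ss-facts}(b) extends this to all $M$.
\end{proof}

\end{document}
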